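\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Subgraph Games in the Semi-Random Hypergraph Process]{Subgraph Games in the Semi-Random Hypergraph Process: Cliques and Undecidability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the semi-random hypergraph process, a player is repeatedly shown $r$ random vertices out of $n$ and completes them to an edge of size $s$. For $r=1$, Behague, Marbach, Pra\l{}at and Ruci\'nski determined the number of rounds needed to build any fixed $s$-uniform hypergraph $H$, and they asked for a formula covering $2\le r<s$.

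We prove that no effective formula exists. For every pair $2\le r<s$, it is undecidable whether the threshold of $H$ has a prescribed exponent. On the positive side, we determine the threshold of every complete hypergraph, for all $2\le r<s$, up to a constant factor. It is not always a power of $n$: for $r=2$, the threshold of $K_{22}^{(3)}$ is $n^{229/115}(\log\log n/\log n)^{1/230}$.
\end{abstract}

\maketitle

\section{Introduction}

The semi-random graph process, proposed by Michaeli and introduced in~\cite{BHKPSS}, is a game for one player in which each new edge has one random endpoint and one endpoint of the player's choice. We study its extension to hypergraphs, due to Behague, Marbach, Pra\l{}at and Ruci\'nski~\cite{BMPR}, and the time needed to build a fixed hypergraph.

\subsection{Definitions}

Fix integers $1\le r<s$ and put $c=s-r$. An \emph{$s$-graph} is an $s$-uniform hypergraph. The game begins with no edges on the vertex set $[n]$. In each round the player receives an independent, uniformly random $r$-set, the \emph{square}. She adds $c$ further vertices, the \emph{circles}, and the resulting $s$-set becomes an edge. Her choices may depend on the history and on private randomness, and an edge may be added more than once.

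For a fixed $s$-graph $H$ with at least one edge, let $\tau^{(r)}(H)$ be the least $t$ such that some strategy builds a copy of $H$ in $t$ rounds with probability at least $1/2$. Since the player can restart after a failure, this is a \emph{threshold}. If $t/\tau^{(r)}(H)\to\infty$, then some strategy succeeds asymptotically almost surely (\emph{a.a.s.}), and if $t/\tau^{(r)}(H)\to0$, then every strategy fails a.a.s.

Let $d_a(H)$ be the largest $d$ for which $H$ has a subgraph with at least one edge in which every $a$-set lies in no edge or in at least $d$ edges. Thus $d_1(H)$ is the \emph{degeneracy} of $H$.

\subsection{Main Results}

The case $r=1$ is completely understood.

\begin{theorem}[\cite{BMPR}]\label{thm:old}
For every $s$-graph $H$, we have $\tau^{(1)}(H)=\Theta(n^{1-1/d_1(H)})$.
\end{theorem}

Its authors asked for a general formula for $\tau^{(r)}(H)$ when $2\le r<s$. Our first theorem answers this in the negative, for every such pair.

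\begin{theorem}\label{thm:undecidable}
Fix $2\le r<s$. There is no algorithm which, given an $s$-graph $H$ and a positive integer $M$, decides whether $\tau^{(r)}(H)=n^{r-1/M+o(1)}$.
\end{theorem}

In particular, the exponent is not given by a maximum or minimum of ratios over subgraphs or orderings, nor by any finite linear program that can be computed from $H$.

Our second theorem solves the problem for the complete $s$-graphs $K_k^{(s)}$. Given $k>s$, define
\begin{gather*}
g_j(x)=\sum_{i=0}^r\binom xi\binom j{s-i},\\
\alpha_j=\frac{\binom ks-\binom{j+r}s+\binom jc}{k-j},\qquad
\beta_j=\frac{\binom ks-g_j(k-j)+\binom jc}{r}.
\end{gather*}
Let $\ell$ be the least $j\ge0$ with $\beta_j\le\alpha_{j+1}$. Equality holds for $j=k-r-1$, so $\ell\le k-r-1$. Call $(r,s,k)$ \emph{exceptional} if $\beta_\ell=\alpha_{\ell+1}$ and $\ell<k-r-1$.

\begin{theorem}\label{thm:cliques}
Let $2\le r<s<k$ and $M=\max\{\alpha_\ell,\beta_\ell\}$. If $(r,s,k)$ is not exceptional, then $\tau^{(r)}(K_k^{(s)})=\Theta(n^{r-1/M})$. If it is exceptional, then
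\[
\tau^{(r)}(K_k^{(s)})=\Theta\left(n^{r-1/M}\Big(\frac{\log\log n}{\log n}\Big)^{1/(rM)}\right).
\]
\end{theorem}

For $r=2$ and $s=3$, the number $\ell$ is the least $j$ with $\binom{k-j}3\le jk$, and the first exponents are as follows.
\[
\begin{array}{c|ccccccc}
k&4&5&6&7&8&9&10\\\hline
2-1/M&5/4&8/5&16/9&61/33&93/49&148/77&101/52
\end{array}
\]
The triple $(2,3,22)$ is exceptional, with $\ell=10$ and $M=115$. This is the example in the abstract.

Our tools also give bounds for every $H$ and $r$, which coincide when $r=1$ and so contain Theorem~\ref{thm:old}.

\begin{proposition}\label{prop:general}
For $1\le r<s$ and every $s$-graph $H$, we have $\tau^{(r)}(H)=\Omega(n^{r-r/d_r(H)})$ and $\tau^{(r)}(H)=O(n^{r-1/d_1(H)})$.
\end{proposition}

\subsection{Background}

For graphs, the upper bound in Theorem~\ref{thm:old} and its sharpness for cliques were proved in~\cite{BHKPSS}. Spanning structures in the hypergraph process were studied in~\cite{MPS}. The closest earlier work is that of Behague, Pra\l{}at and Ruci\'nski~\cite{BPR}. They proved that every $s$-graph $H$ with $k$ vertices and $m$ edges satisfies
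\begin{equation}\label{eq:BPR}
\tau^{(r)}(H)=\Omega\big(n^{r-(k-c)/m}\big).
\end{equation}
They showed that this is sharp for certain star-like hypergraphs, including some small cliques, and found the thresholds of various paths and cycles. For general cliques their bounds have different exponents, for example $64/35$ and $13/7$ for $K_7^{(3)}$ with $r=2$. A footnote in~\cite{BPR} reports that the exponent $16/9$ for $K_6^{(3)}$ has since been found. Our strategy for cliques refines the one in~\cite{BPR}: instead of fixing some vertices of the clique, we confine them to sets of suitable sizes.

Theorem~\ref{thm:undecidable} is proved by a reduction from the recognition of limits of entropy functions, which Yashfe~\cite{Y} showed to be undecidable. Entropy enters because the square of an edge nearly determines its circles. Dependencies of this kind have been studied through entropy in network coding~\cite{CG} and in database theory~\cite{GLVV}. Other borrowed ideas are credited where they are used.

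\subsection{Organization}

Section~\ref{sec:tools} develops the common tools and proves Proposition~\ref{prop:general}. Theorem~\ref{thm:cliques} is proved in Section~\ref{sec:cliques} and Theorem~\ref{thm:undecidable} in Section~\ref{sec:general}. These two sections are independent. We close with some open problems.

\section{Useful Lemmas}\label{sec:tools}

\subsection{Patterns and Clocks}

Let $H$ have vertex set $V$, with $k$ vertices and $m$ edges. A \emph{pattern} is an ordering $e_1,\dots,e_m$ of its edges together with $r$-sets $U_i\subset e_i$. We call $U_i$ the square of $e_i$, and the other vertices of $e_i$ its circles. Let $H_i$ consist of $e_1,\dots,e_i$, and let $m_i(S)$ be the number of these edges inside $S\subseteq V$.

Given disjoint \emph{classes} $B_v\subseteq[n]$, $v\in V$, a \emph{map} on $S$ is a function $x$ with $x(v)\in B_v$ for all $v\in S$. A map on $V$ \emph{realises} $H_i$ if $x(e_1),\dots,x(e_i)$ are added in this order, in rounds with squares $x(U_1),\dots,x(U_i)$. Suppose that a strategy builds $H$ with probability $\eta$. Averaging over all partitions of $[n]$, we find classes and a pattern for which $H_m$ is realised with probability $\Omega(\eta)$. So for lower bounds we may fix the classes and the pattern.

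We run the game in continuous time. For each $r$-set $W$ and $s$-set $f\supset W$ in $[n]$, let the \emph{clock} $(W,f)$ be an independent Poisson process of rate $p$ on $[0,1]$. We may assume that the player has always decided her answer $f(W)$ to every possible next square $W$. A ring of $(W,f(W))$ is a round, and all other rings are ignored. Rounds with a given square then arrive at rate $p$, whatever the strategy. This is the original game with a Poisson number of rounds of mean $p\binom nr$, so it suffices to locate the threshold in terms of $p$.

The clocks $(x(U_i),x(e_i))$ have \emph{type} $i$. In lower bounds, $\Gamma$ denotes the $s$-graph of all sets $x(e_i)$ whose clock of type $i$ rings. These sets are present independently, each with probability at most $p$. We also use the following observation.

\begin{itemize}
\item[(P)] Suppose that we seek $b$ distinct rings, each of which must be a ring of a specified clock or a round with a specified square. Each specification may depend on the history up to a ring that is required to come earlier. Then the expected number of ways to find them is at most $p^b$.
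\end{itemize}
Indeed, rings of either kind arrive at rate $p$, so each order of the $b$ rings contributes at most $p^b/b!$. This remains true if clocks that cannot supply any of these rings are revealed in advance.

\subsection{Counting Extensions}

The next lemma is a variant of standard estimates~\cite{Sp,JOR}.

\begin{lemma}\label{lem:ext}
Let $\Gamma$ contain each set $x(e)$ independently with probability at most $q_e$. Let $F$ be a subgraph of $H$ with vertex set $V'$, and let $T\subseteq V'$. For $T\subseteq S\subseteq V'$ put
\[
\mu_S=\prod_{v\in V'\setminus S}|B_v|\prod_{e\in F,\ e\not\subseteq S}q_e.
\]
Let $X$ be the maximum, over all maps on $T$, of the number of extensions $x$ to $V'$ with $x(e)\in\Gamma$ for all $e\in F$ not inside $T$. Then a.a.s.
\begin{itemize}
\item[(a)] $X=O\big(\sum_S(\log n)^{|S\setminus T|}\mu_S\big)$;
\item[(b)] $X=O(1)$, if $\mu_S\le n^{-\Omega(1)}$ for all $S\ne V'$;
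\item[(c)] $X=O(\log n/\log\log n)$, if $\mu_T\le1$ and $\mu_S\le n^{-\Omega(1)}$ for all $S\ne T,V'$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix a map on $T$ and choose $b$ extensions in turn. At each step, let $S$ consist of $T$ and the vertices at which the new extension agrees with an earlier one. The edges not inside $S$ have new images. Hence the $b$th moment of the number of extensions is at most $(\sum_Sb^{|S\setminus T|}\mu_S)^b$. Part (a) follows from Markov's inequality with $b=\lceil\log n\rceil$ and a union bound over at most $n^k$ maps on $T$.

If there are more than $b^k$ extensions, we can choose $b$ of them with $S\ne V'$ at every step. In case (b), the expected number of such sequences is $o(n^{-k})$ for a large constant $b$.

In case (c), there are $b$ extensions that are pairwise disjoint outside $T$ with probability at most $1/b!$. This is $o(n^{-k})$ for a suitable $b=O(\log n/\log\log n)$. Every extension meets a maximal family of this kind outside $T$. By (b), applied to the sets $T\cup\{v\}$, only $O(1)$ extensions pass through any given vertex outside the image of $T$.
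\end{proof}

\subsection{Tools for Upper Bounds}

Fix a pattern and a non-empty family $\F$ of maps on $V$. Let $\Gamma$ contain each set $x(e_i)$ independently with probability $q_i\le1/2$. The \emph{$i$th list} of an $r$-set $W$ is
\[
\{y(e_i):\ y\in\F,\ y(U_i)=W,\ y(e_j)\in\Gamma\text{ for all }j<i\}.
\]
Given positive integers $D_i$, call $x\in\F$ \emph{good} if, for every $i$, we have $x(e_i)\in\Gamma$ and the $i$th list of $x(U_i)$ has at most $D_i$ members.

\begin{lemma}\label{lem:sim}
For $p=2\sum_iD_iq_i$, the player can generate $\Gamma$ during the game in such a way that she builds all edges of every good map.
\end{lemma}

\begin{proof}
There are $m$ phases. In phase $i$, each square appears a Poisson number of times with mean $-D_i\log(1-q_i)\le2D_iq_i$. The $i$th lists are known when this phase begins. If the list of the current square has at most $D_i$ members, the player chooses each of them with probability $1/D_i$, and otherwise makes a move that we disregard. Every member of such a list is then chosen during the phase with probability $q_i$, independently. She puts the chosen sets into $\Gamma$, and decides all images of $e_i$ outside these lists by private coins.
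\end{proof}

\begin{lemma}\label{lem:second}
Let all $q_i$ equal $q$, and let $\Lambda\ge1$. Suppose that for every $x\in\F$,
\begin{itemize}
\item[(i)] $\sum_{y\in\F}q^{|\{i:\,y(e_i)\ne x(e_i)\}|}\le\Lambda|\F|q^m$;
\item[(ii)] given that all edges of $x$ are in $\Gamma$, the $i$th list of $x(U_i)$ has expected size at most $\Lambda$, for each $i$.
\end{itemize}
Then, with $p=O(\Lambda q)$, the player can build a member of $\F$ with probability at least $1/(4\Lambda)$.
\end{lemma}

\begin{proof}
Take $D_i=\lceil2m\Lambda\rceil$ and let $Y$ count the good maps. By (ii) and Markov's inequality, $\E Y\ge|\F|q^m/2$. By (i), $\E Y^2\le\Lambda(|\F|q^m)^2$. Thus $\Prob(Y>0)\ge1/(4\Lambda)$, and Lemma~\ref{lem:sim} applies.
\end{proof}

Let $h$ be a real function on the subsets of $V$ with $h(\emptyset)=0$, and put $\delta_i(S)=h(S)-m_i(S)$. Such dimension counts are familiar from~\cite{SS}. Call $h$ \emph{admissible} for the pattern if
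\begin{itemize}
\item[(A1)] $\delta_m(S)\ge0$ for all $S$;
\item[(A2)] for all $i$ and $S\supseteq U_i$, there is $S'\supseteq S\cup e_i$ with $\delta_{i-1}(S')\le\delta_{i-1}(S)$.
\end{itemize}
Write $\F_S$ for the set of restrictions to $S$ of members of $\F$.

\begin{lemma}\label{lem:adm}
Let $h$ be admissible, $q\le 1/2$ and $\Lambda\ge1$. Suppose that $|\F|\ge q^{-h(V)}/\Lambda$ and that, whenever $S\subseteq T$, each member of $\F_S$ has at most $\Lambda q^{h(S)-h(T)}$ extensions in $\F_T$. Then $\tau^{(r)}(H)=O(\Lambda^4qn^r)$.

In particular, if an admissible $h$ has the form $h(S)=\sum_{v\in S}a_v$ with $0\le a_v\le M$, then $\tau^{(r)}(H)=O(n^{r-1/M})$.
\end{lemma}

\begin{proof}
We check Lemma~\ref{lem:second} with $2^k\Lambda^2$ in place of $\Lambda$. The maps that agree with $x$ exactly on $S$ contribute at most $\Lambda q^{\delta_m(S)}q^{m-h(V)}\le\Lambda^2|\F|q^m$ to (i).

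For (ii), choose $T$ minimising $\delta_{i-1}$ among the supersets of $U_i$. By (A2) we may take $T\supseteq e_i$. The size of the list is at most the number of $y\in\F_T$ that agree with $x$ on $U_i$ and send all edges of $H_{i-1}$ inside $T$ into $\Gamma$. Those agreeing with $x$ exactly on $S$ contribute at most $\Lambda q^{\delta_{i-1}(S)-\delta_{i-1}(T)}\le\Lambda$ in expectation.

Repeating the resulting strategy $O(\Lambda^2)$ times proves the first claim. For the second, take $q=n^{-1/M}$, classes of sizes $\lceil n^{a_v/M}/(2k)\rceil$, and the family of all maps.
\end{proof}

\subsection{Tools for Lower Bounds}

Fix the classes, a pattern and a strategy, and assume that $p\le n^{-\Omega(1)}$. Let $N_i(T)$ be the number of restrictions to $T$ of maps that realise $H_i$. It is at most $n^{|T|}$, non-increasing in $i$, and non-decreasing in $T$. The \emph{closure} $\cl_i(T)$ is the smallest set $S\supseteq T$ such that $U_j\subseteq S$ implies $e_j\subseteq S$ for all $j\le i$. We write $X=O_P(Z)$ if $X/Z$ is bounded in probability.

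\begin{lemma}\label{lem:rules}
\textup{(a)} A.a.s.\ $N_i(\cl_i(T))=O(N_i(T))$.

\textup{(b)} If $U_i\subseteq T$ and $N_{i-1}(T)=O_P(Z)$, with $Z$ deterministic, then $N_i(T)=O_P(pZ)$.
\end{lemma}

\begin{proof}
By the first moment method, a.a.s.\ every $r$-set is the square of $O(1)$ rounds. Then the image of $U_j$ leaves $O(1)$ choices for the image of $e_j$, which gives (a).

For (b), consider the first $CZ$ restrictions counted by $N_{i-1}(T)$, in order of appearance. For large $C$, these are all of them with probability close to $1$. Each is counted by $N_i(T)$ only if its image of $U_i$ is the square of a later round, which has conditional probability at most $p$. Now apply Markov's inequality.
\end{proof}

The following lemma adapts the vertex weighting argument of~\cite{BMPR} to $r$-sets. Call a family $\mathcal P$ of $r$-subsets of $V$ \emph{$i$-closed} if $U_j\in\mathcal P$ whenever $j\le i$ and $e_j$ contains a member of $\mathcal P$.

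\begin{lemma}\label{lem:weight}
If $\mathcal P$ is $i$-closed and each of its members lies in at least $d$ edges of $H_i$, then $N_i(P)=O_P(n^rp^d)$ for all $P\in\mathcal P$.
\end{lemma}

\begin{proof}
We use induction on $i$; the cases $i=0$ and $d=0$ are trivial. If $e_i$ contains no member of $\mathcal P$, the induction hypothesis applies directly. Otherwise $U_i\in\mathcal P$, and $N_{i-1}(U_i)=O_P(n^rp^{d-1})$ by induction. Lemma~\ref{lem:rules} now gives the claim for all $P\subseteq\cl_i(U_i)$. The other members of $\mathcal P$ form an $i$-closed family, and none of them lies in $e_i$. So the induction hypothesis applies to them.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:general}]
For the lower bound, pass to a subgraph witnessing $d_r(H)$. Apply Lemma~\ref{lem:weight} to the family of all $r$-sets contained in its edges. If $n^rp^{d_r(H)}\to0$, then a.a.s.\ no pattern is realised.

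For the upper bound, order $V$ so that each $v$ is the last vertex of $a_v\le d_1(H)$ edges. Order the edges by their last vertices, and let each square contain the last vertex of its edge. Then $h(S)=\sum_{v\in S}a_v$ satisfies (A1). For (A2), add to $S$ all vertices preceding the last vertex of $e_i$. Lemma~\ref{lem:adm} completes the proof.
\end{proof}

\section{Proofs for Cliques}\label{sec:cliques}

\subsection{Outline}

Let $H=K_k^{(s)}$, $V=[k]$ and $m=\binom ks$, with $2\le r<s<k$. Our strategy restricts the first $\ell$ vertices until each is essentially determined by any $r$ later ones. The condition $M\ge\alpha_\ell$ ensures that enough potential copies survive this restriction. The condition $M\ge\beta_\ell$ ensures that the remaining edges can be built on copies that do not compete for squares. For the lower bound, we stop an arbitrary pattern when the closure of some $r$-set first becomes large.

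\subsection{The Parameters}

Observe that $g_j(x)$ counts the $s$-subsets of a $(j+x)$-set with at most $r$ vertices outside a given $j$-subset. It is convex on the integers $x\ge r$, and strictly convex if $j\ge c$. Put
\[
\sigma_j=\binom{j+r}s-\binom jc,\qquad b_j=\sigma_j-\sigma_{j-1}.
\]
Then $g_j(r)=\sigma_j+\binom jc$ and $g_j(r+1)=\sigma_{j+1}+\binom jc$. Consequently, $b_{j+1}=\sum_{i=1}^r\binom r{i-1}\binom j{s-i}$ is non-decreasing in $j$ and at least $\binom jc$. Moreover, for $j\le k-r-1$,
\begin{align}
(k-j)\alpha_j&=m-\sigma_j=(k-j-1)\alpha_{j+1}+b_{j+1},\label{eq:alpha}\\
(k-j-1)\alpha_{j+1}-r\beta_j&=g_j(k-j)-g_j(r+1)\ge(k-j-1-r)b_{j+1}.\label{eq:beta}
\end{align}
For $j<c$ we have $\beta_j=m/r>m/(k-j-1)=\alpha_{j+1}$, so $\ell\ge c$. Since $\beta_{\ell-1}>\alpha_\ell$, inequality~\eqref{eq:beta} with $j=\ell-1$ gives $M\ge\alpha_\ell>b_\ell$. In the exceptional case, strict convexity in~\eqref{eq:beta} gives $\alpha_{\ell+1}>b_{\ell+1}$, and then~\eqref{eq:alpha} gives $\alpha_\ell<\alpha_{\ell+1}$. Thus, in that case,
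\begin{equation}\label{eq:tie}
M=\beta_\ell=\alpha_{\ell+1}>b_{\ell+1}.
\end{equation}

\subsection{Upper Bound}

The \emph{stage} of an edge is its $c$th smallest vertex. Order the edges by stage, and let the square of each edge consist of its $r$ largest vertices. Put $\xi=(k-\ell)(M-\alpha_\ell)\ge0$ and $h(S)=\sum_{v\in S}a_v$, where
\[
a_v=b_v\quad(v\le\ell),\qquad a_{\ell+1}=M-\xi,\qquad a_v=M\quad(v\ge\ell+2).
\]
Then $h(V)=m$. If $\xi>0$, then $M=\beta_\ell\le\alpha_{\ell+1}$, and by~\eqref{eq:alpha},
\begin{equation}\label{eq:aell}
a_{\ell+1}-b_{\ell+1}=(k-\ell-1)(\alpha_{\ell+1}-M)\ge0.
\end{equation}
In all cases, $0\le a_v\le M$. Let $\delta^{(j)}(S)$ be $h(S)$ minus the number of edges of stage at most $j$ inside $S$.

\begin{lemma}\label{lem:stages}
Let $U\subseteq S\subseteq V$ with $|U|=r$.
\begin{itemize}
\item[(a)] If $j\le\ell$ and $\min U>j$, then $\delta^{(j-1)}(S\cup[j])\le\delta^{(j-1)}(S)$.
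\item[(b)] If $\min U>\ell+1$, then $\delta^{(\ell)}(V)\le\delta^{(\ell)}(S)$.
\end{itemize}
Both inequalities persist when further edges are counted.
\end{lemma}

\begin{proof}
Exactly $b_v$ edges inside $[v]\cup U$ contain $v$ but not all of $U$, and they have stage less than $v$. Adding the missing vertices of $[j]$ in increasing order therefore proves (a).

For (b), we may assume by (a) that $S=[\ell]\cup X$ with $U\subseteq X\subseteq V\setminus[\ell]$. Then $\delta^{(\ell)}(S)$ equals $\phi(|X|)$ if $\ell+1\notin X$, and $\phi(|X|)-\xi$ otherwise, where $\phi(x)=\sigma_\ell+Mx-g_\ell(x)$ is concave. Put $N=\delta^{(\ell)}(V)=m-g_\ell(k-\ell)$. We have
\[
\phi(r)=N+r(M-\beta_\ell)\ge N,\qquad\phi(k-\ell)=N+\xi.
\]
If $\xi=0$, concavity proves (b). If $\xi>0$, then $\phi(r+1)-\xi=N+a_{\ell+1}-b_{\ell+1}\ge N$, so $\phi(x)-\xi\ge N$ for $r+1\le x\le k-\ell$. In the remaining case $|X|=r$, we have $X=U$, so $\ell+1\notin X$ and the value is $\phi(r)\ge N$.
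\end{proof}

\begin{proof}[Proof of the bound $O(n^{r-1/M})$ in Theorem~\ref{thm:cliques}]
By Lemma~\ref{lem:adm}, it suffices to show that $h$ is admissible. Condition (A2) follows from Lemma~\ref{lem:stages}(a) for edges of stage at most $\ell$, and from Lemma~\ref{lem:stages}(b) for the others.

For (A1), we may assume that $|S|\ge r$. Let $U$ consist of the $r$ largest vertices of $S$, and let $j=\min U-1$. If $j>\ell$, then $\delta_m(S)\ge\delta_m(V)=0$. If $j\le\ell$, then
\[
\delta_m(S)\ge\delta_m([j]\cup U)=h(U)-\binom jc.
\]
This is non-negative when $a_{j+1}\ge b_{j+1}$. The only other possibility is $j=\ell$ and $\xi=0$, and then $h(U)=rM\ge r\beta_\ell\ge\binom\ell c$.
\end{proof}

In the exceptional case, the player gains by selecting partial copies with unusually many completions.

\begin{proof}[Proof of the upper bound in the exceptional case]
Let
\[
P=\{k-r+1,\dots,k\},\qquad T=[\ell+1]\cup P,\qquad Q=V\setminus T\ne\emptyset.
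\]
Let $F_1$ consist of the edges of stage at most $\ell$ that do not contain $P$, and let $F_2$ consist of all other edges. By~\eqref{eq:tie}, $F_2$ has $r\beta_\ell=rM$ edges. Write $g=g_\ell$. By~\eqref{eq:beta}, $g(k-\ell)-g(r+1)=M|Q|$. Strict convexity then yields
\begin{equation}\label{eq:convex}
\begin{aligned}
g(k-\ell)-g(r+1+u)&>M(|Q|-u)&&(0<u<|Q|),\\
g(r+u)-g(r)&<Mu&&(0<u\le|Q|).
\end{aligned}
\end{equation}
Fix $0<\gamma<1/(2M)$ with $b_{\ell+1}/M+\gamma<1$. Choose positive constants $\lambda_1,\lambda_1',\dots,\lambda_\ell,\lambda_\ell'$, each sufficiently large in terms of $H$ and the previous ones, and then a sufficiently small $\kappa>0$. Omitting roundings, set
\[
L=\kappa\log n/\log\log n,\qquad q=n^{-1/M}L^{-1/(rM)}.
\]
It suffices to succeed with probability $\Omega(1)$ when $p=O(q)$.

\smallskip
\emph{Step 1: building copies of $F_1$.} Take classes of sizes $n^{b_v/M}(\log n)^{\lambda_v}$ for $v\le\ell$, size $n^{b_{\ell+1}/M+\gamma}$ for $v=\ell+1$, and size $n/(2k)$ otherwise. Apply Lemma~\ref{lem:sim} to $F_1$ and the family of all maps. For edges of stage $v$, use
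\[
q_i=n^{-1/M}(\log n)^{-\lambda_v'},\qquad D_i=(\log n)^{\lambda_v'-2}.
\]
This requires only $p=o(q)$. Every member of a list for such an edge comes from an extension from $U_i$ to $[v]\cup U_i$, using the edges there that do not contain $U_i$. These edges belong to $F_1$ and have stage less than $v$. The proof of Lemma~\ref{lem:stages}(a) bounds each corresponding $\mu_S$ by $(\log n)^{\lambda_1+\dots+\lambda_v}$. By Lemma~\ref{lem:ext}(a), a.a.s.\ every $i$th list has at most $D_i$ members, and so the player builds all copies of $F_1$ in $\Gamma$.

Next, \eqref{eq:aell} gives $a_{\ell+1}=b_{\ell+1}$, and $F_1$ omits only $\binom\ell c$ edges of stage at most $\ell$. Lemmas~\ref{lem:stages}(b) and~\ref{lem:ext}(a) therefore show that a.a.s.
\begin{equation}\label{eq:few}
\begin{gathered}
\text{each map on an $r$-subset of $\{\ell+2,\dots,k\}$}\\
\text{extends to at most $n^{2\gamma}q^{-\binom\ell c}$ copies of $F_1$.}
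\end{gathered}
\end{equation}

\smallskip
\emph{Step 2: finding sunflowers.} A \emph{sunflower} is a set of $L$ copies of $F_1$ in $\Gamma$ that agree on $T$ and pairwise differ at every vertex of $Q$. We claim that a fixed map on $P$ extends to a sunflower with probability $\Omega(1)$.

Extend it to $v=1,\dots,\ell+1$ in turn. Each vertex of $B_v$ completes the $b_v$ required edges independently, with probability at least $n^{-b_v/M}(\log n)^{-b_v\lambda'_{v-1}}$, where $\lambda_0'=0$. So a.a.s.\ we obtain an image of $[\ell]\cup P$ and $n^{\gamma/2}$ \emph{candidates} for the image of $\ell+1$. The edges meeting $Q$ have not been exposed.

Split each class $B_v$, $v\in Q$, into $L$ equal parts. For a candidate $z$ and $i\in[L]$, let $Y_{z,i}$ count the completions to a copy of $F_1$ that use the $i$th parts. Exactly $M|Q|$ edges of $F_1$ meet $Q$. Hence $\mu=\E Y_{z,i}$ satisfies $(\log n)^{-O(1)}\le\mu\le1/L$, with an implied constant independent of $\kappa$. Classifying pairs of completions by the number $u$ of vertices of $Q$ at which they agree, the two inequalities in~\eqref{eq:convex} give
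\[
\E Y_{z,i}(Y_{z,i}-1)\le\mu^2+n^{-\Omega(1)},\qquad
\E Y_{z,i}Y_{z',i}\le\mu^2+n^{-\Omega(1)}\quad(z\ne z').
\]
In particular, $\pi=\Prob(Y_{z,i}>0)\ge\mu(1-1/L)$.

Call $z$ \emph{rich} if $Y_{z,i}>0$ for all $i$. Different values of $i$ involve disjoint sets of edges. Thus $z$ is rich with probability $\pi^L$, which is at least $n^{-\gamma/2}$ for small $\kappa$. Two given candidates are both rich with probability at most $(\mu^2+n^{-\Omega(1)})^L=O(\pi^{2L})$. The second moment method proves the claim.

It follows that, with probability $\Omega(1)$, a positive proportion of the maps on $P$ extend to sunflowers. Choose one sunflower for each of them, and let $\F$ be their union. Then $|\F|=\Omega(Ln^r)=\Omega(q^{-rM})$.

\smallskip
\emph{Step 3: building $F_2$.} Begin the pattern of $F_2$ with the $\binom{\ell+1}c$ edges inside $T$ that contain $P$. Continue with an edge of stage $\ell+1$ whose square meets $Q$, and then take the rest in any order. Each square still consists of the $r$ largest vertices of its edge, and so lies in $\{\ell+2,\dots,k\}$.

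Fix $x\in\F$. Its \emph{siblings} are the other members of its sunflower. Its \emph{neighbours} are the maps in $\F$ that agree with it on some square but not on $P$. By~\eqref{eq:few}, there are $O(n^{2\gamma}q^{-\binom\ell c})$ neighbours. A neighbour shares with $x$ none of the first $\binom{\ell+1}c>\binom\ell c$ edges. A sibling does not share the square of the next edge.

Consequently, the sum in Lemma~\ref{lem:second}(i) is at most
\[
1+Lq+O(n^{2\gamma}q)+|\F|q^{rM}=O(|\F|q^{rM}).
\]
In Lemma~\ref{lem:second}(ii), the first $\binom{\ell+1}c$ lists have one member each, and all later lists have expected size at most $1+Lq+O(n^{2\gamma}q)=O(1)$. So that lemma applies with $\Lambda=O(1)$, and the proof is complete.
\end{proof}

\subsection{Lower Bound}

Call an $s$-graph \emph{$j$-thin} if every subgraph with at least one edge has an $r$-set $P$ such that the edges of the subgraph containing $P$ exist and cover at most $r+j$ vertices. The next lemma is a variant of the upper bound theorem for collapsible complexes, and we use the exterior algebra method of Kalai~\cite{K} and Alon and Kalai~\cite{AK}.

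\begin{lemma}\label{lem:thin}
A $j$-thin $s$-graph on $j+x$ vertices has at most $g_j(x)$ edges.
\end{lemma}

\begin{proof}
Let $E=\mathbb R^{j+x}$. Choose a subspace $Y$ of dimension $x$ containing no non-zero vector supported on at most $j$ coordinates. The subspace $\bigwedge^{r+1}Y\wedge\bigwedge^{c-1}E$ of $\bigwedge^sE$ has codimension $g_j(x)$. If there are more than $g_j(x)$ edges, it contains an element $\omega\ne0$ supported on edges.

Take $P$ from the definition of thinness, applied to the support of $\omega$. Contracting $\omega$ with the $r$ coordinates in $P$ gives a non-zero $\omega'\in Y\wedge\bigwedge^{c-1}E$. Also, $\omega'\in\bigwedge^c\mathbb R^Z$ for a set $Z$ of at most $j$ coordinates. The quotient map $E\to E/Y$ is injective on $\mathbb R^Z$, so its $c$th exterior power is injective on $\bigwedge^c\mathbb R^Z$. But it annihilates $\omega'$, a contradiction.
\end{proof}

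\begin{lemma}\label{lem:bottleneck}
For every pattern of $K_k^{(s)}$ and $0\le j\le k-r-1$, there are integers $i,w\ge1$ and a set $T$ of size $j+r+1$ such that $N_i(T)=O_P(n^rp^w)$ and
\[
m_i(S)-w\le g_j(|S|-j)-\binom jc\qquad\text{for all }S\supseteq T.
\]
\end{lemma}

\begin{proof}
Suppose that $|\cl_i(P)|\le r+j$ for all $r$-sets $P$. We claim that $H_i$ is $j$-thin. Given a subgraph, choose $P$ with $|\cl_i(P)|$ maximal among the $r$-sets contained in its edges. If one of its edges $e_a$ contains $P$, then $\cl_i(U_a)\supseteq e_a\cup\cl_i(P)$. Maximality gives $e_a\subseteq\cl_i(P)$, proving the claim.

The clique is not $j$-thin. So there is a least $i$ for which the family $\mathcal P$ of $r$-sets with $|\cl_i(P)|>r+j$ is non-empty, and $H_{i-1}$ is $j$-thin. The family $\mathcal P$ is $i$-closed. Choose $P\in\mathcal P$ lying in the fewest edges of $H_{i-1}$, say $w-1$. Lemma~\ref{lem:weight} gives $N_{i-1}(P)=O_P(n^rp^{w-1})$. The closure of $P$ grows at step $i$, so $U_i\subseteq\cl_{i-1}(P)$. By Lemma~\ref{lem:rules}, $N_i(\cl_i(P))=O_P(n^rp^w)$. Let $T$ be any set of size $j+r+1$ with $P\subset T\subseteq\cl_i(P)$.

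Given $S\supseteq T$, take the edges of $H_{i-1}$ inside $S$ that do not contain $P$. There are at least $m_i(S)-w$ of them. Add the $\binom jc$ edges containing $P$ inside a fixed $(r+j)$-set $S'$ with $P\subseteq S'\subset S$. The result is $j$-thin, because $P$ is a witness for any subgraph using an added edge. Lemma~\ref{lem:thin} gives the inequality.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{thm:cliques}]
Let $p=\lambda n^{-1/M}$ with $\lambda=o(1)$. In the exceptional case, assume also that $\lambda^{rM}=o(\log\log n/\log n)$. By monotonicity we may take $\lambda\ge1/\log n$. Fix a pattern. Apply Lemma~\ref{lem:bottleneck} with $j=\ell$ if $M=\beta_\ell$, and with $j=\ell-1$ otherwise. For $S\supseteq T$ define $Z_S$ and $z_S$ by
\[
Z_S=n^{r+k-|S|}p^{m+w-m_i(S)}=n^{z_S}\lambda^{m+w-m_i(S)}.
\]
Then $Mz_S\le\psi(|S|-j)$, where
\[
\psi(x)=M(r+k-j-x)-m+g_j(x)-\binom jc.
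\]
This function is convex, and
\[
\psi(r+1)=(k-j-1)(M-\alpha_{j+1})\le0,\qquad\psi(k-j)=r(M-\beta_j)\le0.
\]
If $j=\ell$, it is strictly convex. If $j=\ell-1$, then $\psi(k-j)<0$. Hence all $z_S\le0$, with strict inequality unless $S\in\{T,V\}$.

Apply Lemma~\ref{lem:ext} to extensions from $T$ to $H_i$ in $\Gamma$. Here $\mu_S\le Z_S/Z_V$. If $\bar X$ is the resulting bound on $X$, then $N_i(V)=O_P(n^rp^w\bar X)$. Applying Lemma~\ref{lem:rules}(b) to the remaining $m-i$ edges gives $N_m(V)=O_P(Z_V\bar X)$. There are three cases.

If $z_V<0$, Lemma~\ref{lem:ext}(a) gives $Z_V\bar X=O(Z_T+n^{-\Omega(1)})=o(1)$.

If $z_V=0$, and either $z_T<0$ or $T=V$, then Lemma~\ref{lem:ext}(b) gives $Z_V\bar X=O(\lambda^{rM})=o(1)$.

Finally, suppose that $z_V=z_T=0$ and $T\ne V$. Then $j=\ell$ and we are in the exceptional case. Since $\mu_T\le\lambda^{M(k-|T|)}\le1$, Lemma~\ref{lem:ext}(c) gives
\[
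Z_V\bar X=O(\lambda^{rM}\log n/\log\log n)=o(1).
\]
In each case, a.a.s.\ $N_m(V)=0$.
\end{proof}

\section{Proofs for General Hypergraphs}\label{sec:general}

\subsection{Outline}

Fix $2\le r<s$. We express the problem in Yashfe's theorem as a system of constraints on entropies, and encode the system in an $s$-graph. A solution of the system supplies a strategy. Conversely, our $s$-graph has so little slack that a fast strategy must obey every constraint before it can finish the edges at one special vertex.

\subsection{Entropy Systems}

A function $f$ on the subsets of a finite set is \emph{almost entropic} if it is a pointwise limit of functions that assign to $S$ the joint entropy of $(X_u)_{u\in S}$, for random variables $X_u$ on a finite probability space. Almost entropic functions vanish at $\emptyset$, are monotone and submodular, and form a closed convex cone~\cite{ZY}.

\begin{theorem}[Yashfe~{\cite[Theorem~1]{Y}}]\label{thm:yashfe}
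No algorithm decides whether a given integer-valued function on the subsets of a finite set is almost entropic.
\end{theorem}

We need the following standard construction, as in~\cite{CY}. Let $f$ be almost entropic and $\eps>0$. For all large $N$ there is a set $\F$ of tuples such that
\begin{equation}\label{eq:types}
\begin{gathered}
N^{f(S)-\eps}\le|\F_S|\le N^{f(S)+\eps}\quad\text{for all }S,\\
\text{and each projection $\F_T\to\F_S$ has fibres of equal size.}
\end{gathered}
\end{equation}
Indeed, approximate $f$ by the binary entropy function of a distribution with rational probabilities. Take all sequences of a suitable length $\log_2N+O(1)$ with exactly this empirical distribution. Stirling's formula gives the sizes, and permuting positions shows that the fibres have equal size.

A \emph{system} consists of a finite set $K$ of \emph{variables}, an integer $R\ge1$, integer \emph{capacities} $0\le\kappa(u)\le R$ with $\sum_{u\in K}\kappa(u)\ge R$, and $J\ge2$ \emph{rules}
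\[
u_j^1,\dots,u_j^r\to w_j\qquad(j\in[J]).
\]
A variable may be repeated within a rule, and each variable must occur in some rule. An almost entropic $f$ on $K$ is \emph{feasible} if $f(\{u\})\le\kappa(u)$ for all $u$, and
\[
f(\{u_j^1,\dots,u_j^r,w_j\})=f(\{u_j^1,\dots,u_j^r\})\qquad\text{for all }j.
\]
The feasible functions form a compact set. Let $\rho$ be the maximum of $f(K)$ on this set, and call the system \emph{solvable} if $\rho\ge R$.

\begin{lemma}\label{lem:systems}
It is undecidable whether a system is solvable.
\end{lemma}

\begin{proof}
The reduction is in the spirit of~\cite{CG}. Let $h$ be an integer-valued function on the subsets of $E$. We may assume that $h$ is monotone, $h(\emptyset)=0$ and $R=h(E)\ge1$. For each non-empty $S\subseteq E$, take variables $z_S$ and $z_S'$ with capacities $h(S)$ and $R-h(S)$. Take the rules
\[
z_S\to z_{\{i\}}\ \ (i\in S),\qquad z_S,z_T\to z_{S\cup T},\qquad z_S,z_S'\to z_E,\qquad z_E\to z_S',
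\]
repeating premises to make their number $r$.

Suppose that $f$ is feasible and $f(K)\ge R$. As $z_E$ determines every variable, $f(\{z_E\})\ge R$. The third rule and the capacities now force $f(\{z_S\})=h(S)$. By the first two rules, $f(\{z_{\{i\}}:i\in S\})=h(S)$. So $h$ is almost entropic.

Conversely, let $h$ be almost entropic, and take a uniformly random member of a family as in~\eqref{eq:types}. Let $z_S$ be its projection to $S$, and let $z_S'$ be its position within the fibre of that projection. The rules hold. With logarithms to base $N$, the entropies are within $2\eps$ of the capacities. A limit point as $\eps\to0$ solves the system. Now apply Theorem~\ref{thm:yashfe}.
\end{proof}

Theorem~\ref{thm:undecidable} follows from this lemma and the next result.

\begin{theorem}\label{thm:reduction}
From any system one can compute an $s$-graph $H$ and a positive integer $M$ with the following properties. If the system is solvable, then $\tau^{(r)}(H)=n^{r-1/M+o(1)}$. Otherwise, $\tau^{(r)}(H)=\Omega(n^{r-1/M+\eps})$ for some $\eps>0$.
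\end{theorem}

\subsection{The Construction}

For a prime $D>\max\{r,\Delta\}$, let $F(D,\Delta)$ be the $r$-graph on $[r]\times\mathbb Z_D$ with edges
\[
\{(a,x+ay):a\in[r]\},\qquad x\in\mathbb Z_D,\quad 0\le y<\Delta.
\]
It is $r$-partite and $\Delta$-regular, and any two vertices lie in at most one edge. Each value of $y$ gives a perfect matching, and the union of any two of these matchings is connected. Hence at least $\lfloor\Delta/2\rfloor$ edges cross every non-trivial cut. Put
\[
L=\sum_{u\in K}\kappa(u)-R,\qquad\nu=5^s+2(L+R),\qquad M=J\nu-R.
\]
Note that $M-\nu\ge R$ and $M-L\ge2\cdot5^s$.

The vertex set $V$ is the disjoint union of $K$, a set $C$ of size $c$, a set $A$ of \emph{anchors}, \emph{blocks} $X_1,\dots,X_J$, and one further vertex $o$. Choose a prime $D>rM$. On each block $X_j$ place a copy of $F(D,r\nu)$, with parts $X_j^1,\dots,X_j^r$. On $A$ place $F(D',rM)$, for a sufficiently large prime $D'>D$. The edges of $H$ are as follows.

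\begin{enumerate}
\item \emph{Anchor edges:} $C\cup F$, for each edge $F$ of the $r$-graph on $A$.
\item \emph{Capacity edges:} for each $u\in K$, exactly $M-\kappa(u)$ edges consisting of $u$ and $s-1$ anchors.
\item \emph{Input edges:} for each $v\in X_j^a$, exactly $M-\nu$ edges consisting of $v$, $u_j^a$ and $s-2$ anchors.
\item \emph{Check edges:} for each edge $F$ of the $r$-graph on $X_j$, one edge consisting of $F$, $w_j$ and $c-1$ anchors.
\item \emph{Lock edges:} for each $j$ and each of $\nu$ fixed disjoint edges $F$ of the $r$-graph on $X_j$, one edge consisting of $F$, $o$ and $c-1$ anchors.
\end{enumerate}
We take $D'$ large enough that each anchor is used at most once in (2)--(5). There are $M|A|$ anchor edges, $\nu|X_j|$ check edges for block $j$, and $M+R$ lock edges. Altogether,
\begin{equation}\label{eq:slack}
m=M(k-c)-L.
\end{equation}
Applying~\eqref{eq:BPR} to the anchor edges gives $\tau^{(r)}(H)=\Omega(n^{r-1/M})$.

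\subsection{Upper Bound}

\begin{proof}[Proof of Theorem~\ref{thm:reduction} for solvable systems]
After scaling, we have a feasible $f$ with $f(K)=R$. Define
\[
h(S)=f(S\cap K)+\sum_{u\in S\cap K}(M-\kappa(u))+M|S\setminus(C\cup K)|.
\]
This function is almost entropic, and $h(\{v\})\le M$ for all $v$. Take $\F$ as in~\eqref{eq:types} with $N=n^{1/(M+2\eps)}$. Its coordinates take $o(n)$ values, so we may regard its members as maps. If $h$ is admissible for some pattern, then Lemma~\ref{lem:adm} applies with $q=1/N$ and $\Lambda=N^{2\eps}$. Since $\eps$ is arbitrary, this gives $\tau^{(r)}(H)\le n^{r-1/M+o(1)}$.

Order the edges by kind, from (1) to (5). The circles of an anchor edge are $C$. The circles of a capacity or input edge are any $c$ of its anchors. The circles of a check edge are $w_j$ and its anchors. The circles of a lock edge are one block vertex and its anchors. We describe four ways to enlarge a set $S$ without increasing $\delta_i(S)$.

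\begin{itemize}
\item[(i)] We can always add $C$, since it does not affect $h$.

\item[(ii)] Once the anchor edges are counted, we can add $C\cup A$. By regularity, at least $M|A\setminus S|$ anchor edges meet $A\setminus S$.
\end{itemize}
Assume from now on that $S\supseteq C\cup A$ and that the capacity edges are counted. These edges cancel the sum in the definition of $h$, so adding any set of variables increases $\delta_i$ by at most $R$.
\begin{itemize}
\item[(iii)] Once the input edges are counted, if $S$ meets every part of $X_j$, we can add $u_j^1,\dots,u_j^r$ and $w_j$. Indeed, each new $u_j^a$ brings at least $M-\nu\ge R$ input edges, and then $w_j$ does not increase $f$.

\item[(iv)] Once the check edges are counted, if $S$ meets $X_j$, we can add $X_j$ and the variables of rule $j$. If $X_j\subseteq S$, this is (iii). Otherwise, put $Y=X_j\setminus S$. Adding the variables costs at most $R$. Adding $Y$ increases $h$ by $M|Y|$ and brings $(M-\nu)|Y|$ input edges. By regularity and the bound on cuts, it also brings at least $\nu|Y|+\lfloor r\nu/2\rfloor/r\ge\nu|Y|+R$ check edges.
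\end{itemize}
Condition (A2) follows from (i) for anchor edges, and from (ii) for capacity and input edges. Together with (ii), it follows from (iii) for check edges and from (iv) for lock edges. In the last case, the square contains $r-1\ge1$ block vertices.

For (A1), we may assume by (ii) and (iv) that $S$ contains $C\cup A$, and contains every block that it meets, together with the variables of its rule. Let $J'$ be the number of these blocks. Then $\delta_m(S)=f(S\cap K)$ if $o\notin S$, and $\delta_m(S)=f(S\cap K)+M-\nu J'$ if $o\in S$. If $J'<J$, then $M-\nu J'\ge\nu-R\ge0$. If $J'=J$, then $S\supseteq K$, and $R+M-\nu J=0$.
\end{proof}

\subsection{Lower Bound}

Suppose that $\rho<R$. Put $N=n^{1/M}$ and $p=n^{-1/M+\eps}$, where $\eps>0$ is sufficiently small. All implied constants in exponents depend only on $H$. Fix the classes, a pattern and a strategy. In this subsection, let
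\[
\delta_i(S)=M|S|-m_i(S),\qquad\delta_i^*(T)=\min_{S\supseteq T}\delta_i(S).
\]

\begin{lemma}\label{lem:loss}
If $\delta_i^*(e_1\cup e_i)>\delta_i^*(e_1\cup U_i)+L$ for some $i$, then a.a.s.\ the pattern is not realised.
\end{lemma}

\begin{proof}
Let $S\supseteq e_1\cup U_i$ attain $\delta_i^*(e_1\cup U_i)$. Apply Lemma~\ref{lem:rules}, starting from $S$ with the $c$ circles of $e_1$ removed. This gives $N_i(S)=O_P(n^{|S|-c}p^{m_i(S)})$, and hence the same bound for $N_i(e_1\cup e_i)$. By Lemma~\ref{lem:ext}(a), a.a.s.\ every map on $e_1\cup e_i$ has at most $N^{\delta_i(V)-\delta_i^*(e_1\cup e_i)}n^{O(\eps)}$ extensions to a copy of $H_i$ in $\Gamma$. The remaining edges contribute a factor $p^{m-i}$. By~\eqref{eq:slack},
\[
N_m(V)=O_P\big(N^{\delta_i^*(e_1\cup U_i)-\delta_i^*(e_1\cup e_i)+L}\,n^{O(\eps)}\big).
\]
The exponent of $N$ is at most $-1$, so the bound tends to zero.
\end{proof}

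We may therefore assume that the hypothesis of Lemma~\ref{lem:loss} fails for every $i$. This has the following consequence.
\begin{itemize}
\item[($*$)] If $S\supseteq e_1\cup e_i$ attains $\delta_i^*(e_1\cup e_i)$, and $Q\subseteq S\setminus(e_1\cup U_i)$, then at least $M|Q|-L$ edges of $H_i$ inside $S$ meet $Q$. In particular, every circle of $e_i$ outside $e_1$ has degree at least $M-L$ in $H_i$.
\end{itemize}
Let $i^*$ be the step at which the degree of $o$ reaches $M-L-1$. Call the $R+L+1$ lock edges after this step \emph{late}.

\begin{lemma}\label{lem:order}
The edge $e_1$ is an anchor edge. For each $j$, the first check edge of block $j$ comes before step $i^*$, and its square lies in $X_j$.
\end{lemma}

\begin{proof}
Suppose that $e_1$ is not an anchor edge, so that $e_1\cap C=\emptyset$. Let $e_i$ be the first anchor edge disjoint from $e_1$. Each anchor outside $e_1$ has degree at most $s+2$ in $H_i$. Indeed, it lies in at most $s$ anchor edges meeting $e_1$, possibly in $e_i$, and in at most one edge of another kind. By ($*$), the circles of $e_i$ are $C$.

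Take $S$ as in ($*$), and let $Q$ consist of $C$ and all anchors in $S\setminus(e_1\cup e_i)$. An edge inside $S$ that meets $Q$ either meets $Q\setminus C$ or lies in $e_1\cup e_i$. So $H_i$ has at most $(s+2)|Q\setminus C|+4^s<M|Q|-L$ such edges. This contradicts ($*$).

Thus $e_1$ avoids the blocks and $o$. Up to and including the first check edge of block $j$, every vertex of $X_j$ has degree at most $M-\nu+2<M-L$. By ($*$), none of them is a circle during this period. This identifies the square of that check edge.

Finally, $\nu>R+L+1$, so block $j$ has a lock edge that is not late. By ($*$), $o$ is not a circle of this edge. The edge has only $c-1$ anchors, so it has a circle in $X_j$. It therefore comes after the first check edge of block $j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reduction} for unsolvable systems]
Say that a map $x$ on $V$ is \emph{ready at time $\theta$} if two conditions hold. First, it realises $H_{i^*}$ with the last round at time $\theta$. Second, for every $i>i^*$ such that $e_i$ is not late, the clock $(x(U_i),x(e_i))$ rings after $\theta$. We do not require these later rings to be rounds. A ready map sends every edge other than the late ones into $\Gamma$. We bound the number of ready maps in four steps. All bounds hold a.a.s.

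\smallskip
\emph{Step 1: the anchors.} Choose the images of $C\cup A$ other than the circles of $e_1$, in at most $n^{|A|}$ ways. A round with square $x(U_1)$ then determines the images of these circles. The clocks of the other $M|A|-1$ anchor edges must ring afterwards. By (P), the expected number of images of $C\cup A$ under ready maps is at most $n^{|A|}p^{M|A|}=n^{O(\eps)}$. By Markov's inequality there are $n^{O(\eps)}$ of them. The next steps hold uniformly for each fixed image of $C\cup A$.

\smallskip
\emph{Step 2: the capacities and rules.} By Lemma~\ref{lem:ext}(a), applied to the capacity edges, each variable $u$ has at most $N^{\kappa(u)}n^{O(\eps)}$ images.

Fix $j$ and images of $u_j^1,\dots,u_j^r$. We claim that $w_j$ has at most $n^{O(\eps)}$ images. Reveal all clocks whose types are input edges. Let $\mathcal B$ be the set of maps on $X_j$ whose input edges lie in $\Gamma$. Lemma~\ref{lem:ext}(a) gives $|\mathcal B|\le N^{\nu|X_j|}n^{O(\eps)}$, uniformly over our choices.

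By Lemma~\ref{lem:order}, each image of $w_j$ arises as follows. For some member of $\mathcal B$, its image of the square of the first check edge appears in a round. The player's answer names the image of $w_j$. Afterwards, the clocks of the other $\nu|X_j|-1$ check edges ring. None of these rings comes from a revealed clock: an input edge has one block vertex, whereas a check edge and the square in question have $r\ge2$. Also, different images of $w_j$ use different rings.

Hence, by (P), the conditional expected number of ordered $b$-tuples of distinct images of $w_j$ is at most
\[
\big(|\mathcal B|\,p^{\nu|X_j|}\big)^b\le n^{O(\eps b)}.
\]
Take a constant $b>k/\eps$. Markov's inequality and a union bound over at most $n^k$ choices prove the claim.

\smallskip
\emph{Step 3: the variables.} If there are any images of $K$ under ready maps, choose one uniformly at random. Let $f$ be its entropy function, with logarithms to base $N$. By Step~2, $f$ satisfies all capacity constraints and rules up to an error $O(\eps)$. The almost entropic functions form a closed cone, so compactness gives $f(K)\le(\rho+R)/2$ when $\eps$ is small enough. Thus $K$ has at most $N^{(\rho+R)/2}$ images.

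\smallskip
\emph{Step 4: the remaining vertices.} Fix an image of $C\cup A\cup K$. Every $Y\subseteq X_j$ meets at least $M|Y|$ input and check edges. By Lemma~\ref{lem:ext}(a), each block has at most $n^{O(\eps)}$ images. Given these, the $M-L-1$ lock edges that are not late leave at most $N^{L+1}n^{O(\eps)}$ images for $o$.

\smallskip
Altogether, a.a.s.\ there are at most
\[
Z=N^{(\rho+R)/2+L+1}\,n^{O(\eps)}
\]
ready maps. Now reveal in advance all clocks except those whose types are late edges. Whether a map is ready at time $\theta$ depends only on the revealed clocks and on the history up to $\theta$. A map that realises the whole pattern becomes ready at some time, and its $R+L+1$ late clocks ring afterwards. Considering the first $Z$ maps to become ready, we see that the pattern is realised with probability at most
\[
o(1)+Zp^{R+L+1}=o(1)+N^{(\rho-R)/2}n^{O(\eps)}=o(1).
\]
There are finitely many patterns, so one value of $\eps$ serves for all of them. This proves Theorem~\ref{thm:reduction}, and with it Theorem~\ref{thm:undecidable}.
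\end{proof}

\section{Open Problems}

Theorem~\ref{thm:undecidable} does not require the exponent of the threshold to exist for every $H$, and we have not shown that it does.

\begin{problem}
Does $\log\tau^{(r)}(H)/\log n$ converge for every $H$? Can its limit be irrational?
\end{problem}

The theorem also concerns exact values only. Proposition~\ref{prop:general}, together with~\eqref{eq:BPR} applied to a subgraph of minimum degree $d_1(H)$, places every limit point between $r-s/d_1(H)$ and $r-1/d_1(H)$.

\begin{problem}
Is there an algorithm that approximates these limit points to any given accuracy?
\end{problem}

Finally, for $r=2$ and $s=3$, the exceptional cliques correspond to the solutions of $\binom{k-j}3=jk$ with $0\le j<k-3$.

\begin{problem}
Determine all exceptional triples $(r,s,k)$. More generally, which subpolynomial factors can occur in $\tau^{(r)}(H)$?
\end{problem}

\begin{thebibliography}{99}

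\bibitem{AK} N. Alon and G. Kalai, A simple proof of the upper bound theorem, \emph{European J. Combin.} 6 (1985), 211--214.

\bibitem{BMPR} N. Behague, T. G. Marbach, P. Pra\l{}at and A. Ruci\'nski, Subgraph games in the semi-random graph process and its generalization to hypergraphs, \emph{Electron. J. Combin.} 31(3) (2024), P3.30.

\bibitem{BPR} N. Behague, P. Pra\l{}at and A. Ruci\'nski, Creating subgraphs in semi-random hypergraph games, \emph{Electron. J. Combin.} 33(1) (2026), P1.22; arXiv:2409.19335.

\bibitem{BHKPSS} O. Ben-Eliezer, D. Hefetz, G. Kronenberg, O. Parczyk, C. Shikhelman and M. Stojakovi\'c, Semi-random graph process, \emph{Random Structures Algorithms} 56 (2020), 648--675.

\bibitem{CG} T. Chan and A. Grant, Dualities between entropy functions and network codes, \emph{IEEE Trans. Inform. Theory} 54 (2008), 4470--4487.

\bibitem{CY} T. Chan and R. W. Yeung, On a relation between information inequalities and group theory, \emph{IEEE Trans. Inform. Theory} 48 (2002), 1992--1995.

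\bibitem{GLVV} G. Gottlob, S. T. Lee, G. Valiant and P. Valiant, Size and treewidth bounds for conjunctive queries, \emph{J. ACM} 59 (2012), Article 16.

\bibitem{JOR} S. Janson, K. Oleszkiewicz and A. Ruci\'nski, Upper tails for subgraph counts in random graphs, \emph{Israel J. Math.} 142 (2004), 61--92.

\bibitem{K} G. Kalai, Intersection patterns of convex sets, \emph{Israel J. Math.} 48 (1984), 161--174.

\bibitem{MPS} M. Molloy, P. Pra\l{}at and G. B. Sorkin, Perfect matchings and loose Hamilton cycles in the semirandom hypergraph model, \emph{Random Structures Algorithms} 66 (2025).

\bibitem{SS} S. Shelah and J. Spencer, Zero-one laws for sparse random graphs, \emph{J. Amer. Math. Soc.} 1 (1988), 97--115.

\bibitem{Sp} J. Spencer, Counting extensions, \emph{J. Combin. Theory Ser. A} 55 (1990), 247--255.

\bibitem{Y} G. Yashfe, On the recognition problem for limits of entropy functions, arXiv:2509.06302, 2025.

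\bibitem{ZY} Z. Zhang and R. W. Yeung, A non-Shannon-type conditional inequality of information quantities, \emph{IEEE Trans. Inform. Theory} 43 (1997), 1982--1986.

\end{thebibliography}

\end{document}
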